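\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dS}{{\rm d}_S}
\newcommand{\gp}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Short mixed identities and orbits on triples\\ in weakly hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

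\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
Let $G$ have a general type action on a hyperbolic space that is faithful on the limit set. E. Rybak proved that $G$ is mixed identity free exactly when the action on the limit set is topologically free, and that otherwise every faithful $3$-transitive action of $G$ comes from the limit set. We strengthen both theorems. Without any freeness assumption, $G$ satisfies no mixed identity of length less than $14$, and this bound is attained. If the action on the limit set is not topologically free, then $G$ satisfies a mixed identity of length $22$, and the Zariski topology of $G$ is the topology of pointwise convergence on the limit set. In the second theorem, we replace $3$-transitivity by having finitely many orbits on triples. When the Zariski topology is Polish, finitely many orbits on pairs suffice.
\end{abstract}

\tableofcontents

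\section{Introduction}

\subsection{Weakly hyperbolic groups}

An isometric action of a group $G$ on a geodesic hyperbolic space $S$ has \emph{general type} if $G$ contains two loxodromic elements without a common fixed point in $\partial S$. Groups with such an action are called \emph{weakly hyperbolic} \cite{MT}. We write $\Lambda_S(G)$ for the limit set and use the following terminology of Rybak \cite{Ryb}.

\begin{defn}
A group $G$ is \emph{faithful weakly hyperbolic} if, for some general type action, it acts faithfully on $\Lambda_S(G)$. It is \emph{lim-free} if, for some general type action, it acts \emph{topologically freely} on $\Lambda_S(G)$, that is, only the identity fixes a nonempty open set pointwise.
\end{defn}

Acylindrically hyperbolic groups with trivial finite radical are lim-free. The automorphism group of a regular tree of degree at least $3$ is faithful weakly hyperbolic but not lim-free. The first main theorem of \cite{Ryb} distinguishes these two kinds of groups by their mixed identities, and the second describes the $3$-transitive actions of groups of the latter kind. We improve both. No countability assumption is made in our theorems.

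\subsection{The length of mixed identities}

Let $F_k$ be the free group on $t_1,\dots,t_k$, and let $\cS=\{t_1^{\pm1},\dots,t_k^{\pm1}\}$. By a \emph{mixed identity} of $G$ we mean a non-trivial element $w\in G*F_k$ such that $w(g_1,\dots,g_k)=1$ for all $g_1,\dots,g_k\in G$. A group without mixed identities is \emph{MIF}. If $w$ is not conjugate into $G$, then it is conjugate to a word
\begin{equation}\label{normal}
c_0s_1c_1s_2\cdots c_{n-1}s_n,\qquad s_i\in\cS,\quad c_i\in G,\quad c_i\ne1\text{ whenever }s_{i+1}=s_i^{-1},
\end{equation}
with indices read modulo $n$. We call $n$ the \emph{length} of $w$. Elements conjugate into $G$ have length $0$.

The \emph{solution set} of $w\in G*\langle t\rangle$ is $\{g\in G\mid w(g)=1\}$. The \emph{Zariski topology} is the coarsest topology on $G$ in which all solution sets are closed.

\begin{thm}\label{main}
The following are equivalent for a faithful weakly hyperbolic group $G$:
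\begin{enumerate}
\item[(a)] $G$ is lim-free;
\item[(b)] $G$ is MIF;
\item[(c)] $G$ has no mixed identity of length at most $22$;
\item[(d)] $G$ is not a finite union of solution sets of non-trivial words of length at most $4$;
\item[(e)] the Zariski topology of $G$ is not Hausdorff.
\end{enumerate}
\end{thm}

The equivalence of (a) and (b) is Rybak's theorem. It extends work of Hull and Osin \cite{HO} on acylindrically hyperbolic groups, and of Le Boudec and Matte Bon \cite{LM} and Fima, Le Ma\^{\i}tre, Moon, and Stalder \cite{FMMS} on trees. The identities found earlier are much longer than ours: they are iterated commutators of nine commutators in \cite{LM} and of four commutators in \cite{Ryb}.

In the other direction, we determine how much of the implication (a)$\Rightarrow$(b) survives without topological freeness. An action of $G$ by homeomorphisms on a space $X$ is \emph{extremely proximal} if for all nonempty open $U,V\subseteq X$ there is $g\in G$ with $g(X\setminus U)\subseteq V$. Flores \cite{Flo} showed that groups with a topologically free extremely proximal action are MIF. The next theorem only asks for faithfulness.

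\begin{thm}\label{lower}
Suppose that $G$ acts faithfully and extremely proximally on a nonempty Hausdorff Baire space without isolated points. This holds for every faithful weakly hyperbolic group. Then:
\begin{enumerate}
\item[(a)] every mixed identity of $G$, in any number of variables, has length at least $14$;
\item[(b)] $G$ is not a finite union of solution sets of non-trivial words of length at most $3$.
\end{enumerate}
Moreover, some faithful weakly hyperbolic group has a mixed identity of length $14$.
\end{thm}

Thus, if a faithful weakly hyperbolic group has a mixed identity, then its shortest one has length between $14$ and $22$. The constant $14$ is optimal, and the constant $4$ in Theorem \ref{main} is optimal for each group that is not lim-free. We do not know whether $22$ is optimal. Theorem \ref{lower} and Example \ref{ex14} also show that the shortest mixed identity of Thompson's group $T$ has length exactly $14$.

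When the conditions of Theorem \ref{main} fail, we identify the Zariski topology completely.

\begin{thm}\label{zariski}
Suppose that $G$ has a general type action on $S$, and that the action on $\Lambda_S(G)$ is faithful and not topologically free. Then the Zariski topology of $G$ is the topology of pointwise convergence on $\Lambda_S(G)$. It is a Hausdorff group topology, and it is generated by the sets $\{t\in G\mid[tat^{-1},b]\ne1\}$ with $a,b\in G\setminus\{1\}$.
\end{thm}

In particular, the topology of pointwise convergence is the same for all such actions of $G$. The idea of recovering a topology from non-commuting pairs goes back to work on permutation groups and homeomorphism groups \cite{BGP,CG}. Elliott \cite{Ell} proved the analogue of Theorem \ref{zariski} for Thompson's groups $F$ and $T$, and the threshold $4$ also appears for permutation groups in \cite{BEMP}.

\subsection{Rigidity of actions with finitely many orbits on triples}

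For $G$ as in Theorem \ref{zariski}, Rybak proved that every faithful $3$-transitive $G$-set is isomorphic to an orbit in $\Lambda_S(G)$. The case of trees is \cite[Theorem 1.4]{LM}. Both proofs use the transitivity of a two-point stabilizer on the remaining points. We give a different argument, which only needs a finiteness condition.

\begin{thm}\label{rigidity}
Let $G$ and $S$ be as in Theorem \ref{zariski}, and let $G$ act faithfully and transitively on a set $\Omega$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $G$ has finitely many orbits on $\Omega^3$;
\item[(b)] $G$ has finitely many orbits on $\Omega^2$, and the Zariski topology of $G$ is Polish.
\end{enumerate}
Then there is a unique $G$-equivariant map $\Omega\to\Lambda_S(G)$. If the action on $\Omega$ is primitive, this map is a bijection onto an orbit.
\end{thm}

A $3$-transitive action is primitive and satisfies (a), so this contains the earlier theorems. The assumption on the topology in (b) cannot be omitted (Example \ref{expairs}). The next corollary strengthens the bound $3$ on the transitivity degree from \cite{LM,Ryb}.

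\begin{cor}\label{quadruples}
If a faithful weakly hyperbolic group is not lim-free, then each of its faithful actions has infinitely many orbits on quadruples. In particular, it is not isomorphic to an oligomorphic permutation group.
\end{cor}

For locally compact groups we obtain a classification at the level of pairs. The actions on sets here are not assumed to be continuous or measurable.

\begin{cor}\label{closed}
Let $S$ be proper, and let $G\le\Isom(S)$ be a closed subgroup of general type whose action on $\Lambda_S(G)$ is faithful and not topologically free. Then $G$ has a faithful action with finitely many orbits on pairs if and only if it is $2$-transitive on $\Lambda_S(G)$. In that case, every faithful primitive $G$-set with finitely many orbits on pairs is isomorphic to $\Lambda_S(G)$.
\end{cor}

For instance, the automorphism group of a $d$-regular tree, $3\le d<\infty$, has exactly one faithful $2$-transitive action, namely the action on the ends.

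Section \ref{prelim} collects the geometric tools. The lower bounds in Theorem \ref{lower} are proved in Subsections \ref{model} and \ref{sec14}, and Theorems \ref{main} and \ref{zariski} in Subsection \ref{sec22}. Subsection \ref{secrigid} contains the proofs of Theorem \ref{rigidity} and its corollaries. The examples, including the last assertion of Theorem \ref{lower}, are in Subsection \ref{examples}.

\section{Preliminary results}\label{prelim}

\paragraph{Notation.}
We write $[g,h]=ghg^{-1}h^{-1}$, and $L'$ for the commutator subgroup of a group $L$. If $G$ acts faithfully on $X$, then $\supp g=\{x\in X\mid gx\ne x\}$ and $\rist(U)=\{g\in G\mid\supp g\subseteq U\}$. Elements with disjoint supports commute.

In this section, $G$ has a general type action on a $\delta$-hyperbolic space $S$ and acts faithfully on $X=\Lambda_S(G)$. We fix $o\in S$ and write $\gp xy$ for the Gromov product based at $o$.

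\subsection{Subgroups with full limit set}

We use the following standard facts; see \cite[Section 8.2]{Gro}, \cite{Ham}, \cite[Chapters 6 and 7]{DSU}, or the summary in \cite[Section 2.1]{Ryb}. The space $X$ has no isolated points, and every $G$-orbit in $X$ is dense. If $f$ is loxodromic, then $f^n\to f^+$ uniformly on every subset of $\partial S$ whose closure misses $f^-$. A subgroup $K$ with infinite limit set either has general type or is \emph{quasi-parabolic}, which means that it fixes exactly one point of $\partial S$. In both cases, the fixed points of its loxodromic elements are dense in $\Lambda_S(K)$. In the general type case, the pairs $(f^+,f^-)$ are dense in $\Lambda_S(K)^2$.

\begin{lem}\label{compress}
Let $K\le G$ satisfy $\Lambda_S(K)=X$. Let $A\subseteq X$ be non-dense, and let $V\subseteq X$ be nonempty and open. If $K$ is quasi-parabolic with fixed point $q$, assume that $q\notin\overline A$ or $q\in V$. Then $kA\subseteq V$ for some $k\in K$. In particular, the action of $G$ on $X$ is extremely proximal.
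\end{lem}

\begin{proof}
It is enough to find a loxodromic $f\in K$ with $f^+\in V$ and $f^-\notin\overline A$. In the general type case, this follows from the density of pairs. In the quasi-parabolic case, every loxodromic element of $K$ fixes $q$, and the other fixed points of these elements are dense in $X$. We can therefore take $f^-=q$ if $q\notin\overline A$, and $f^+=q$ if $q\in V$.
\end{proof}

The next lemma is known for trees \cite[Lemma 3.3]{LM} and for two double cosets \cite{Ryb}.

\begin{lem}\label{cosets}
Let $K\le H\le G$, where $H$ has general type. If $K\backslash H/K$ is finite, then $\Lambda_S(K)=\Lambda_S(H)$.
\end{lem}

\begin{proof}
Otherwise there is a loxodromic $f\in H$ with $f^\pm\notin\Lambda_S(K)$. Then there is $C$ such that $\gp{f^no}{ko}\le C$ for all $n\in\ZZ$ and $k\in K$. Let $y=f^no$, with $n$ so large that $D=\dS(o,y)>2C+\delta$. For $k,k'\in K$, put $p=k^{-1}o$ and $q=f^nk'o$. We have
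\[
\gp py\le C,\qquad \dS(o,q)\ge\gp qy=D-\gp{f^{-n}o}{k'o}\ge D-C>C+\delta.
\]
Since $\gp py\ge\min\{\gp pq,\gp qy\}-\delta$, we get $\gp pq\le C+\delta$. Hence
\[
\dS(o,kf^nk'o)=\dS(p,q)\ge\dS(o,q)-2\gp pq\ge D-3C-2\delta.
\]
The infimum of $\dS(o,go)$ over $g\in Kf^nK$ thus tends to infinity with $n$. So there are infinitely many double cosets.
\end{proof}

\subsection{The cross-ratio and pointwise convergence}

For small $\alpha>0$, the topology of $\partial S$ is given by a complete metric $\rho$ with
$\frac14e^{-\alpha\gp xy}\le\rho(x,y)\le e^{-\alpha\gp xy}$; see \cite[Section 3.6]{DSU}. Thus $X$ is a Baire space of diameter at most $1$. We write $B(x,r)$ for open balls in $X$. For $p\ne q$ and $p'\ne q'$ in $X$, put
\[
[p,p';q,q']=\frac{\rho(p,p')\,\rho(q,q')}{\rho(p,q)\,\rho(p',q')}.
\]
This number is at least its numerator. For $g\in G$, $z=g^{-1}o$, and $x,y\in S$, the definition of the Gromov product gives
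\begin{equation}\label{basepoint}
\gp{gx}{gy}=\gp xy+\dS(o,z)-\gp xz-\gp yz.
\end{equation}
For distinct $x,y\in\partial S$, the same holds up to an additive error depending only on $\delta$. The last three terms of \eqref{basepoint} cancel in the cross-ratio. So there is $\kappa\ge1$ such that
\begin{equation}\label{cr}
[gp,gp';gq,gq']\le\kappa\,[p,p';q,q']\qquad\text{for all }g\in G.
\end{equation}
This is the multiplicative form of the coarse invariance used in \cite[Section 3.1]{Ryb}.

\begin{lem}\label{threepoints}
Suppose that $z_1,z_2,z_3\in X$ are at pairwise distance at least $r>0$, and so are $gz_1,gz_2,gz_3$. Then $g$ is $4\kappa r^{-3}$-bi-Lipschitz on $X$.
\end{lem}

\begin{proof}
Given $x,y\in X$, there are $i\ne j$ with $\rho(x,z_i)\ge r/2$ and $\rho(y,z_j)\ge r/2$. By \eqref{cr},
\[
r\rho(gx,gy)\le[gx,gy;gz_i,gz_j]\le4\kappa r^{-2}\rho(x,y).
\]
The same argument applies to $g^{-1}$.
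\end{proof}

Let $\tau$ denote the topology on $G$ of pointwise convergence on $X$.

\begin{lem}\label{grouptop}
Every $g\in G$ has a $\tau$-neighborhood whose elements are uniformly bi-Lipschitz, and $\tau$ is a Hausdorff group topology.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{threepoints}. If $g_1$ is $\lambda$-bi-Lipschitz, then
\[
\rho(g_1h_1x,ghx)\le\lambda\rho(h_1x,hx)+\rho(g_1hx,ghx),\qquad
\rho(g_1^{-1}x,g^{-1}x)\le\lambda\rho(x,g_1g^{-1}x).
\]
Hence the group operations are continuous. Faithfulness implies that $\tau$ is Hausdorff.
\end{proof}

\subsection{Rigid stabilizers}

Let $M$ be the normal subgroup of $G$ generated by the groups $\rist(V)'$, where $V$ ranges over the non-dense open subsets of $X$. The following lemma is standard; part (b) is the classical double commutator argument.

\begin{lem}\label{micro}
Suppose that the action on $X$ is not topologically free. Let $U\subseteq X$ be nonempty and open, and let $L\le G$.
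\begin{enumerate}
\item[(a)] $\rist(U)$ is non-abelian. In particular, $M\ne1$.
\item[(b)] If $\rist(U)$ normalizes $L$ and some $g\in L$ moves a point of $U$, then $\rist(W)'\le L$ for some nonempty open $W$.
\item[(c)] If $\rist(U)'\le L$ and $L$ is normalized by a general type subgroup with limit set $X$, then $M\le L$.
\end{enumerate}
Consequently, every non-trivial normal subgroup of $G$ contains $M$.
\end{lem}

\begin{proof}
(a) Some non-trivial element has non-dense support. By Lemma \ref{compress}, every nonempty open set contains the support of one of its conjugates. Take $1\ne a\in\rist(U)$, a nonempty open $W\subseteq U$ with $aW\cap W=\emptyset$, and $1\ne b\in\rist(W)$. Then $aba^{-1}\ne b$.

(b) Choose a nonempty open $W\subseteq U$ with $gW\cap W=\emptyset$. For $a,b\in\rist(W)$, the element $ga^{-1}g^{-1}$ commutes with $a$ and $b$. Hence $[a,b]=[[a,g],b]\in L$.

(c) By Lemma \ref{compress}, the normalizer of $L$ moves every non-dense open set into $U$.
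\end{proof}

\section{Mixed identities and permutation actions}

\subsection{A model for strongly contracting elements}\label{model}

In this subsection and the next, $G$ acts on a space $X$ as in Theorem \ref{lower}. We evaluate words at elements that contract almost all of $X$ towards generic points. The result is described by an action on a tree, similar to the box product of \cite{Smi}, with a second coordinate that records the effect of the constants that the tree does not see.

Fix a countable subgroup $\Gamma\le G$. A \emph{marking} is a family $(p_s)_{s\in\cS}$ of points in pairwise distinct $\Gamma$-orbits, such that every element of $\Gamma$ fixing $p_s$ fixes a neighborhood of $p_s$ pointwise. The orbits of $\Gamma$ are meager, and so are the boundaries of the fixed point sets of its elements. Therefore markings exist. Moreover, \emph{any one point of a marking can be replaced by a point of a prescribed nonempty open set, keeping the others unchanged.}

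Given a marking, let $Q=\bigcup_s\Gamma p_s$ and $Y=X\setminus Q$. The set $Y$ is dense and $\Gamma$-invariant. For $q\in\Gamma p_s$, put $s(q)=s$. Let $\cT$ be the set of finite sequences $(q_1,\dots,q_d)$ in $Q$ such that $q_{j+1}\ne p_{s(q_j)^{-1}}$ for all $j<d$. Join each nonempty sequence to the one obtained by deleting its last entry. This makes $\cT$ a tree with root $\varnothing$.

For $c\in\Gamma$ and $s\in\cS$, define maps of $\cT\times Y$ by
\[
c(\varnothing,z)=(\varnothing,cz),\qquad
c\big((q_1,q_2,\dots,q_d),z\big)=\big((cq_1,q_2,\dots,q_d),z\big),\qquad
s(\nu,z)=(s\nu,z).
\]
Here $s\nu$ is obtained from $\nu$ by deleting the first entry if that entry is $p_{s^{-1}}$, and by putting $p_s$ in front otherwise. The maps $s$ and $s^{-1}$ are mutually inverse. We obtain an action of $\Gamma*F_k$ on $\cT\times Y$, which covers an action on $\cT$ by tree automorphisms.

\begin{lem}\label{transfer}
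If $w\in\Gamma*F_k$ acts non-trivially on $\cT\times Y$, then there are open neighborhoods $U_s$ of the points $p_s$ such that $w(g_1,\dots,g_k)\ne1$ whenever
\[
g_j\big(X\setminus U_{t_j^{-1}}\big)\subseteq U_{t_j}\qquad\text{for }j=1,\dots,k.
\]
\end{lem}

\begin{proof}
Choose $\zeta\in\cT\times Y$ with $w\zeta\ne\zeta$. Applying $w$ one constant or letter at a time gives a finite trajectory from $\zeta$ to $w\zeta$. Let $Y_0\subseteq Y$ be the set of its second coordinates. Let $Q_0\subseteq Q$ consist of the points $p_s$ and all entries of its first coordinates. For $q\in Q_0$, choose $\gamma_q\in\Gamma$ with $\gamma_qp_{s(q)}=q$, taking $\gamma_{p_s}=1$. Choose the neighborhoods $U_s$ so small that:
\begin{enumerate}
\item[(i)] the sets $D_q=\gamma_qU_{s(q)}$, $q\in Q_0$, are pairwise disjoint and miss $Y_0$;
\item[(ii)] $c\gamma_q=\gamma_{cq}$ on $U_{s(q)}$ whenever $c$ is a constant of $w$ and $q,cq\in Q_0$.
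\end{enumerate}
Condition (ii) can be met because $\gamma_{cq}^{-1}c\gamma_q$ fixes $p_{s(q)}$.

Take $g_1,\dots,g_k$ as in the statement, and identify each letter with its value in $G$. Then $s(X\setminus U_{s^{-1}})\subseteq U_s$ for all $s\in\cS$. For a vertex with entries in $Q_0$ and for $z\in Y_0$, put
\[
e\big((q_1,\dots,q_d),z\big)=\gamma_{q_1}s(q_1)\cdots\gamma_{q_d}s(q_d)\,z\in X.
\]
We claim that this point lies in $D_{q_1}$ when $d\ge1$. By induction, $e((q_2,\dots,q_d),z)$ lies in $D_{q_2}$ or equals $z$. By (i) and the definition of $\cT$, it lies outside $U_{s(q_1)^{-1}}$. So $s(q_1)$ sends it into $U_{s(q_1)}$, which proves the claim.

The value of $e$ therefore determines whether $d=0$ and, if not, determines $q_1$. By induction, $e$ is injective. Along the trajectory, $e$ commutes with the letters by its definition, and with the constants by (ii). Thus $w(g_1,\dots,g_k)e(\zeta)=e(w\zeta)\ne e(\zeta)$.
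\end{proof}

Now let $w$ have the form \eqref{normal}, with $n\ge1$ and constants in $\Gamma$, and suppose that $w$ acts trivially on $\cT\times Y$. The vertices
\[
v_i=c_0s_1\cdots c_{i-1}s_i\,\varnothing\qquad(0\le i\le n)
\]
form a closed walk of length $n$ in $\cT$. We extend $c_i$, $s_i$, and $v_i$ periodically to all $i\in\ZZ$. Let $\cT_w$ be the finite subtree covered by the walk. We say that $i$ is a \emph{fold} if $v_{i-1}=v_{i+1}$.

\begin{lem}\label{walk}
In this situation, the following hold.
\begin{enumerate}
\item[(a)] An index $i$ is a fold if and only if $s_{i+1}=s_i^{-1}$ and $c_i$ fixes $p_{s_{i+1}}$.
\item[(b)] For each vertex $\nu$, the product of those $c_i$ with $v_i=\nu$, taken in order over one period, is trivial.
\item[(c)] In one period, every edge of $\cT_w$ is crossed a positive even number of times, and every edge at a leaf is crossed at least four times. In particular, $n$ is even and $n\ge4$.
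\end{enumerate}
\end{lem}

\begin{proof}
(a) The inverse of $c_0s_1\cdots c_{i-1}s_i$ sends $v_{i-1}$ to $(p_{s_i^{-1}})$ and $v_{i+1}$ to $(c_ip_{s_{i+1}})$. The points of a marking lie in distinct $\Gamma$-orbits, so the claim follows.

(b) Apply $w$ to $(\nu,z)$ from right to left. The constant $c_i$ acts on the second coordinate precisely when $s_{i+1}c_{i+1}\cdots s_n\nu=\varnothing$. This is equivalent to $w\nu=v_i$, that is, to $\nu=v_i$. So the product over $0\le i<n$ fixes every $z\in Y$. It is trivial because $Y$ is dense and $G$ acts faithfully. Starting the period elsewhere gives a conjugate product.

(c) A closed walk in a tree crosses each edge an even number of times. If $v_i$ is a leaf, then $i$ is a fold, so $c_i\ne1$ by (a) and \eqref{normal}. By (b), this leaf is visited at least twice.
\end{proof}

\subsection{Lower bounds on the length}\label{sec14}

\begin{proof}[Proof of Theorem \ref{lower}(b)]
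Consider finitely many non-trivial words of length at most $3$. Conjugating a word does not change its solution set, so we may assume that each is a constant or has the form \eqref{normal}. Let $\Gamma$ be generated by their constants, and choose a marking. Each word acts non-trivially on $\cT\times Y$; this is clear for constants and follows from Lemma \ref{walk}(c) for the others. Intersect the neighborhoods given by Lemma \ref{transfer}. Extreme proximality now provides an element outside all the solution sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(a)]
Suppose that $w$ is a mixed identity of the form \eqref{normal} with $n<14$, and let $\Gamma$ be generated by its constants. By Lemma \ref{transfer} and extreme proximality, $w$ acts trivially on $\cT\times Y$ for \emph{every} marking. So Lemma \ref{walk} applies to every marking, and $n\le12$. We obtain a contradiction by comparing different markings.

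\medskip
\noindent{\bf Step 1.} \emph{For every marking, $\diam\cT_w\le3$.}

If $d=\diam\cT_w\ge2$, then $n\ge2d+4$ by Lemma \ref{walk}(c). Thus $d\le4$ for every marking. Suppose that $d=4$ for some marking. Then $\cT_w$ is a path $u_0,\dots,u_4$ whose edges are crossed $4,2,2,4$ times. So for some $i$,
\[
(v_{i-1},v_i,\dots,v_{i+5})=(u_2,u_1,u_0,u_1,u_0,u_1,u_2),
\]
and this accounts for all visits to $u_0$ and $u_1$ in a period. Put $s=s_{i+1}$. Lemma \ref{walk} gives
\[
(s_{i+1},\dots,s_{i+4})=(s,s^{-1},s,s^{-1}),\qquad c_{i+1}c_{i+3}=1,\qquad c_ic_{i+2}c_{i+4}=1.
\]
By \eqref{normal}, the constants $c_{i+1}$ and $c_{i+2}$ are non-trivial.

Choose a new marking in which $c_{i+1}$ moves $p_{s^{-1}}$ and $c_{i+2}$ moves $p_s$. None of $i+1,i+2,i+3$ is then a fold. If both $i$ and $i+4$ were folds, then $c_i$ and $c_{i+4}$ would fix $p_s$, and hence so would $c_{i+2}$. So there are four consecutive indices that are not folds. They give a geodesic of length $5$ in the new tree $\cT_w$, contradicting $d\le4$.

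\medskip
\noindent{\bf Step 2.} \emph{We have $s_{i+1}=s_i^{-1}$ for all $i$.}

The formula $\theta(q_1,\dots,q_d)=s(q_1)\cdots s(q_d)$ defines a map from $\cT$ to the Cayley tree of $F_k$ that sends edges to edges. It satisfies $\theta(c\nu)=\theta(\nu)$ and $\theta(s\nu)=s\theta(\nu)$. Hence $\theta(v_i)=s_1\cdots s_i$, and the tree $\Theta=\theta(\cT_w)$ does not depend on the marking. We must show that $\Theta$ is a single edge.

Suppose that $D=\diam\Theta\ge2$, and choose leaves $\theta(v_i)$ and $\theta(v_j)$ of $\Theta$ at distance $D$. Then $s_{i+1}=s_i^{-1}$ and $s_{j+1}=s_j^{-1}$, so $c_i,c_j\ne1$. For every marking, $v_i$ and $v_j$ are at distance at least $D$.

If $D\ge3$, choose a marking in which $c_i$ moves $p_{s_{i+1}}$. Then $v_i$ is not a leaf of $\cT_w$, so $\diam\cT_w\ge4$. If $D=2$, then $\theta(v_i)s_{i+1}=\theta(v_j)s_{j+1}$, and therefore $s_{i+1}\ne s_{j+1}$. We can then arrange that $c_i$ moves $p_{s_{i+1}}$ and $c_j$ moves $p_{s_{j+1}}$. Neither $v_i$ nor $v_j$ is a leaf, and again $\diam\cT_w\ge4$. Both cases contradict Step 1.

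\medskip
\noindent{\bf Step 3.} \emph{Descent.}

By Step 2, all $c_i$ are non-trivial. The even folds depend only on $p_{s_1}$, and the odd folds only on $p_{s_1^{-1}}$. Among all markings and all pairs $i<j$ of non-folds with $j-i$ even, choose one with $j-i$ minimal. Such pairs exist, since we may take $j=i+n$. Change the point of the marking that governs the other parity, so that $i+1$ is also a non-fold.

The vertices $v_i$, $v_{i+1}$, and $v_j$ are not leaves. A tree of diameter at most $3$ has at most two vertices that are not leaves, and $j-i$ is even. Thus $v_j=v_i$. On the other hand, $v_{i+2}\ne v_i$, so $v_{i+1}$ separates $v_{i+2}$ from $v_i$. Let $l+1\le j$ be the first index after $i+2$ with $v_{l+1}=v_i$. Then $v_l=v_{i+1}$, $l\ge i+3$, and $v_{l-1}\ne v_i$. So $i+1<l$ are non-folds of the same parity, and $l-(i+1)<j-i$. This contradicts minimality.
\end{proof}

\subsection{A short identity and the Zariski topology}\label{sec22}

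We return to the setting and notation of Section \ref{prelim}.

\begin{prop}\label{identity22}
If the action on $X=\Lambda_S(G)$ is not topologically free, then $G$ has a mixed identity of length $22$ in one variable.
\end{prop}

\begin{proof}
Choose $z_1,z_2,z_3\in X$ at pairwise distance at least $3r>0$, and $\varepsilon>0$ with $\varepsilon+4\kappa\varepsilon r^{-3}<r$. Put $A_i=B(z_i,\varepsilon)$ and $B_i=B(z_i,r)$. Points of different balls $B_i$ are at distance at least $r$. By Lemma \ref{micro}, there are non-trivial elements $a_i\in\rist(A_i)$. Set
\[
x=ta_1t^{-1},\qquad y=ta_2t^{-1},\qquad u=[xa_1x^{-1},a_2],\qquad v=[a_3,y],\qquad w=[u,v].
\]
Expanding gives
\[
w=x\,a_1\,x^{-1}a_2\,x\,a_1^{-1}x^{-1}(a_2^{-1}a_3)\,y\,a_3^{-1}y^{-1}a_2\,x\,a_1\,x^{-1}a_2^{-1}x\,a_1^{-1}(x^{-1}y)\,a_3\,y^{-1}a_3^{-1}.
\]
Here eleven non-trivial elements of $tGt^{-1}$ alternate with eleven non-trivial elements of $G$. So $w$ is non-trivial and has length $22$.

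Now give $t$ any value in $G$. To prove that $w=1$, we may assume $u\ne1$ and $v\ne1$. Then there are $p\in A_1$ with $xp\in A_2$, and $q\in A_3\cap\supp y$.

The points $p$ and $xp$ lie in $\supp x\subseteq tA_1$, while $\supp y\subseteq tA_2$. For every $q'\in\supp y$, inequality \eqref{cr} applied to $t$ gives
\[
r\rho(q,q')\le[p,xp;q,q']\le4\kappa\varepsilon^2r^{-2}.
\]
Hence $\supp y\subseteq B_3$, and so $\supp v\subseteq B_3$.

Choose $q'\in\supp y$ different from $q$. Since $x$ and $y$ have disjoint supports, $x$ fixes $q$ and $q'$. For every $p'\in A_1$, inequality \eqref{cr} applied to $x$ gives
\[
\rho(xp,xp')\rho(q,q')\le[xp,xp';q,q']\le\kappa[p,p';q,q']\le2\kappa\varepsilon r^{-2}\rho(q,q').
\]
Hence $xA_1\subseteq B_2$, and so $\supp u\subseteq xA_1\cup A_2\subseteq B_2$. Thus $u$ and $v$ have disjoint supports, and $w=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zariski}]
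By Lemma \ref{grouptop}, solution sets are $\tau$-closed, so $\tau$ contains the Zariski topology. The sets $O(a,b)=\{t\in G\mid[tat^{-1},b]\ne1\}$ are Zariski open, and $gO(a,b)=O(a,gbg^{-1})$. It therefore suffices to show the following: for $z_1\in X$ and $\eta>0$, some finite intersection of these sets contains $1$ and lies in $\{t\mid\rho(tz_1,z_1)<\eta\}$.

Choose $z_2,z_3$ and $r>0$ so that the points $z_i$ are at pairwise distance at least $3r$. Let $0<\varepsilon<r$. By Lemma \ref{micro}, there are non-commuting $a_i,b_i\in\rist(B(z_i,\varepsilon))$. The set $\bigcap_{i=1}^3O(a_i,b_i)$ contains $1$. If $t$ lies in this set, then there are $z_i'\in B(z_i,\varepsilon)$ with $tz_i'\in B(z_i,\varepsilon)$. By Lemma \ref{threepoints}, $t$ is $4\kappa r^{-3}$-Lipschitz. So $\rho(tz_1,z_1)\le(4\kappa r^{-3}+1)\varepsilon$, which is less than $\eta$ for small $\varepsilon$.
\end{proof}

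\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (a) holds, and choose an action that is topologically free on the limit set. The points of any marking then have trivial stabilizers in $\Gamma$. A closed walk of positive length in a tree has a fold. So, by Lemma \ref{walk}(a), every non-trivial element of $\Gamma*F_k$ acts non-trivially on $\cT\times Y$. By Lemma \ref{transfer}, any finitely many non-trivial words have a common non-solution. This gives (b), (c), and (d). It also shows that any two nonempty Zariski open sets meet, which gives (e).

Suppose that (a) fails. Then (b) and (c) fail by Proposition \ref{identity22}, and (e) fails by Theorem \ref{zariski}. The same theorem shows that some finite intersection of sets $O(a,b)$ with $a,b\ne1$ is empty. The words $[tat^{-1},b]$ have length $4$, so (d) fails as well.
\end{proof}

\subsection{Orbits on triples and on pairs}\label{secrigid}

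Throughout this subsection, the action on $X=\Lambda_S(G)$ is faithful and not topologically free. Let $G$ act transitively on $\Omega$ with finitely many orbits on $\Omega^2$. Fix $\omega\in\Omega$ and put $H=G_\omega$. Then $H\backslash G/H$ is finite, so $\Lambda_S(H)=X$ by Lemma \ref{cosets}. The next two propositions will show that $H$ cannot have general type under the assumptions of Theorem \ref{rigidity}.

\begin{prop}\label{triples}
If $H$ has general type and $G$ has finitely many orbits on $\Omega^3$, then $\rist(U)'\le H$ for some nonempty open $U\subseteq X$.
\end{prop}

\begin{proof}
The group $H$ has finitely many orbits on $\Omega^2$. For every $\omega'\in\Omega$, it follows that $H_{\omega'}\backslash H/H_{\omega'}$ is finite. Hence $\Lambda_S(H_{\omega'})=X$ by Lemma \ref{cosets}. If $a\omega=\omega'$ and $k\in H_{\omega'}$, then $kak^{-1}$ also sends $\omega$ to $\omega'$, and its support is $k\supp a$. We use this to move supports. Put
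\[
\Omega_0=\bigcap_W\rist(W)\,\omega,
\]
where $W$ ranges over all nonempty open subsets of $X$.

\medskip
\noindent{\bf Claim 1.} \emph{If $a\omega=b\omega$ and the supports of $a$ and $b$ have disjoint closures, then $a\omega\in\Omega_0$.}

We may assume that $a,b\ne1$, so that neither support is dense. If $H_{a\omega}$ is quasi-parabolic, its fixed point lies outside the closure of one of the supports. By Lemma \ref{compress}, in all cases $H_{a\omega}$ moves one of the two supports into any prescribed nonempty open set. This proves the claim.

\medskip
Fix nonempty open sets $U,V$ with disjoint closures such that $U\cup V$ is not dense.

\medskip
\noindent{\bf Claim 2.} \emph{If $a\in\rist(U)$ and $b\in\rist(V)$, then $a\omega\in\Omega_0$ or $b\omega\in\Omega_0$.}

Let $q$ be the fixed point of $H_{ab\omega}$ if this group is quasi-parabolic, and any point of $X$ otherwise. Since $ab=ba$, we may assume by symmetry that $q\notin\overline V$. Choose an open neighborhood $W$ of $q$ with $\overline W\cap\overline V=\emptyset$. By Lemma \ref{compress}, some element of $H_{ab\omega}$ moves $U\cup V$ into $W$. So there is $c\in\rist(W)$ with $c\omega=ab\omega$. Now $a^{-1}c\,\omega=b\omega$ and $\supp(a^{-1}c)\subseteq U\cup W$. Claim 1 gives $b\omega\in\Omega_0$.

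\medskip
By Claim 2, one of the sets $\rist(U)\omega$ and $\rist(V)\omega$ lies in $\Omega_0$, say the first. Let $a,b\in\rist(U)$. There are $a_1,b_1$, supported in disjoint open subsets of $V$, with $a_1\omega=a\omega$ and $b_1\omega=b\omega$. Then
\[
ab\omega=ab_1\omega=b_1a\omega=b_1a_1\omega=a_1b_1\omega=a_1b\omega=ba_1\omega=ba\omega.
\]
Thus $\rist(U)'$ fixes $\omega$.
\end{proof}

The second half of the next proof is a diagonal argument of the kind used for the small index property in \cite{DNT}.

\begin{prop}\label{pairs}
If $H$ has general type and $(G,\tau)$ is Polish, then $\rist(W)'\le H$ for some nonempty open $W\subseteq X$.
\end{prop}

\begin{proof}
By Lemma \ref{grouptop}, there are $\lambda\ge1$ and an identity neighborhood $N$ such that all elements of $N^{-1}N$ are $\lambda$-bi-Lipschitz. Fix $\xi\in X$, and choose points $x_n\ne\xi$, $n\ge1$, such that the numbers $r_n=\rho(x_n,\xi)$ satisfy $r_{n+1}\le r_n/(10\lambda)$. Put $U_n=B(x_n,r_{n+3})$. These balls are pairwise at positive distance and converge to $\xi$.

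Let $a_n\in\rist(U_n)$ be arbitrary. These elements commute, and $a_n\cdots a_m\to1$ as $m\ge n\to\infty$. So the partial products form a Cauchy sequence for the two-sided uniformity of $G$, which is complete because $G$ is a Polish group. Their limit $\prod a_n\in G$ agrees with $a_n$ on $U_n$ and is the identity elsewhere.

For $g\in G$, let $\Sigma(g)$ be the set of points $x\in X$ such that no element of $H$ agrees with $g$ on a neighborhood of $x$. This is a closed subset of $\overline{\supp g}$, and
\begin{equation}\label{sigma}
\Sigma(hgh_1)=h_1^{-1}\Sigma(g)\qquad\text{for }h,h_1\in H.
\end{equation}

\medskip
\noindent{\bf Step 1.} \emph{If $\supp a$ is not dense, then $\Sigma(a)=\emptyset$.}

Suppose otherwise. By Lemma \ref{compress}, there are $H$-conjugates $a_n\in\rist(U_n)$ of $a$, and the sets $\Sigma_n=\Sigma(a_n)\subseteq\overline{U_n}$ are nonempty. Consider the uncountably many infinite sets $I\subseteq\NN$ in which consecutive elements differ by at most $2$. For such a set, put
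\[
\Sigma_I=\Sigma\Big(\prod_{n\in I}a_n\Big)=\{\xi\}\cup\bigcup_{n\in I}\Sigma_n.
\]
Since $H\backslash G/H$ is finite, \eqref{sigma} gives uncountably many $I$ and elements $h_I\in H$ for which the sets $h_I\Sigma_I$ coincide. Countably many left translates of $N$ cover $G$. Hence there are $I\ne J$ such that $g=h_J^{-1}h_I$ is $\lambda$-bi-Lipschitz and $g\Sigma_I=\Sigma_J$.

Write $i=\min I$ and $I^*=I\setminus\{i\}$, and define $J^*$ similarly. The choice of the radii gives
\[
\tfrac12r_i\le\diam\Sigma_I\le2r_i,\qquad\diam\Sigma_i\le2r_{i+3},\qquad\rho(\Sigma_i,\Sigma_{I^*})\ge\tfrac12r_i.
\]
Comparing the diameters of $\Sigma_I$ and $\Sigma_J$, we see that $\min J=i$. Since $\min I^*\in\{i+1,i+2\}$, we also have
\[
2r_{i+3}<\frac{r_{i+2}}{2\lambda}\le\diam(g\Sigma_{I^*})\le2\lambda r_{i+1}<\tfrac12r_i.
\]
By the upper bound, $g\Sigma_{I^*}$ lies in $\Sigma_i$ or in $\Sigma_{J^*}$. The lower bound excludes the first option. Applying the same reasoning to $g^{-1}$, we get $g\Sigma_{I^*}=\Sigma_{J^*}$. By induction, $I=J$, which is a contradiction.

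\medskip
\noindent{\bf Step 2.} \emph{For some $n$, every element of $\rist(U_{2n})$ agrees on $U_{2n}\cup U_{2n+1}$ with an element of $H$.}

Otherwise, choose a counterexample $b_n\in\rist(U_{2n})$ for each $n$. The support of $b=\prod b_n$ misses $U_1$. By Step 1, $b$ agrees with some $h\in H$ near $\xi$. Then $h$ agrees with $b_n$ on $U_{2n}\cup U_{2n+1}$ for large $n$, a contradiction.

\medskip
Fix $n$ as in Step 2, and put $U=U_{2n}$ and $L=H\cap\rist(U)$. Since $\rist(U)\ne1$, some non-trivial element of $H$ fixes $U_{2n+1}$ pointwise. Conjugating it in $H$ by Lemma \ref{compress}, we see that $L\ne1$. If $a\in\rist(U)$ agrees on $U$ with $h\in H$, then $a^{-1}h$ commutes with $L$, so $aLa^{-1}=hLh^{-1}\le H$. Thus $\rist(U)$ normalizes $L$, and Lemma \ref{micro}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
By Theorem \ref{zariski}, the Zariski topology is $\tau$. If $H$ had general type, then Proposition \ref{triples} or \ref{pairs}, together with Lemma \ref{micro}(c), would give $M\le H$. This contradicts the faithfulness of the action on $\Omega$.

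So $H$ is quasi-parabolic and has a unique fixed point $q\in X$. Therefore $g\omega\mapsto gq$ is the unique equivariant map $\Omega\to X$. It is not constant, since $G$ has general type. Its fibers form an invariant partition of $\Omega$, so it is injective if the action is primitive.
\end{proof}

For the corollaries, note that a faithful $G$-set with finitely many orbits has a faithful orbit. Indeed, by Lemma \ref{micro}, the group $M$ acts trivially on every orbit that is not faithful.

\begin{proof}[Proof of Corollary \ref{quadruples}]
Suppose that a faithful action has finitely many orbits on quadruples. By Theorem \ref{rigidity}, a faithful orbit of this action maps onto an orbit $\mathcal O\subseteq X$. So $G$ has finitely many orbits on $\mathcal O^4$. By \eqref{cr}, the cross-ratio is then bounded away from $0$ on quadruples of distinct points of $\mathcal O$. But $\mathcal O$ is dense in $X$, so it has no isolated points, and $[p,p';q,q']\to0$ as $p'\to p$.
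\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
In the compact-open topology, $G$ is a locally compact Polish group acting continuously on $X$, and the sets $\{g\in G\mid\dS(o,go)\le R\}$ are compact. We first check that this topology is $\tau$.

Fix distinct $z_1,z_2,z_3\in X$. By hyperbolicity, there is $C$ such that, for each $z\in S$, at least two of the products $\gp{z_i}{z}$ are at most $C$. By \eqref{basepoint}, there is $C_1$ such that each $g\in G$ satisfies $\gp{gz_i}{gz_j}\ge\dS(o,go)-C_1$ for some $i\ne j$. Hence $\dS(o,go)$ is bounded on a $\tau$-neighborhood of $1$. This neighborhood lies in a compact set, on which the compact-open topology agrees with the coarser Hausdorff topology $\tau$. So the two group topologies coincide, and Theorem \ref{rigidity}(b) applies.

Suppose that $G$ has a faithful action with finitely many orbits on pairs. A point stabilizer $H$ of a faithful orbit is then quasi-parabolic, with limit set $X$ and a fixed point $q$. Choose a loxodromic $f\in H$ with $f^+=q$, and let $x\in X\setminus\{q\}$. By Lemma \ref{compress}, there are $h_n\in H$ with $h_nf^-\to x$. The sequences $(h_nf^mo)_{m\in\ZZ}$ are uniform quasi-geodesics from $h_nf^-$ to $q$, and the products $\gp{h_nf^-}{q}$ are bounded. So all these sequences meet a fixed ball around $o$. For suitable $m_n$, a subsequence of $h_nf^{m_n}$ therefore converges to some $g\in G$. We have $gq=q$ and $gf^-=x$.

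Thus $G_q$ is transitive on $X\setminus\{q\}$. As $G$ does not fix $q$, it is $2$-transitive on $X$. The converse is immediate, and the last assertion follows from Theorem \ref{rigidity}.
\end{proof}

\subsection{Examples and sharpness}\label{examples}

\begin{ex}\label{ex14}
{\bf An identity of length $14$.} Double commutators are known to give mixed identities of Thompson's group $F$ \cite{Zar}. With a suitable choice of constants, they also work for circular orders.

Let $G$ act faithfully on a circularly ordered set, preserving the order. Call $g\in G$ \emph{positive} if, for every $p\in\supp g$, the positively oriented arc from $p$ to $gp$ lies in $\supp g$. Conjugates of positive elements are positive. Suppose that $a_1,a_2$ are non-trivial positive elements with disjoint supports, and put $x_i=ta_it^{-1}$. The word $w=[[x_1,a_1],[x_2,a_2]]$ is conjugate to
\[
(x_2^{-1}x_1)\,a_1\,x_1^{-1}a_1^{-1}x_2\,a_2\,x_2^{-1}(a_2^{-1}a_1)\,x_1\,a_1^{-1}x_1^{-1}a_2\,x_2\,a_2^{-1},
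\]
so it is non-trivial of length $14$.

Give $t$ a value in $G$, and put $I_i=\supp x_i\cap\supp a_i$. A direct check shows that
\[
\supp[x_i,a_i]\subseteq I_i\cup x_iI_i\cup a_iI_i.
\]
So each point of this support is the end of a positively oriented, possibly degenerate, arc that starts in $I_i$ and lies in $\supp x_i$ or in $\supp a_i$. Such an arc misses $I_{3-i}$. Of two positively oriented arcs with the same end, one contains the starting point of the other. Hence the two commutators have disjoint supports, and $w$ is a mixed identity. This applies to Thompson's group $T$, whose action on the circle is extremely proximal.

To get a weakly hyperbolic example, let $S$ be the Cayley tree of a free product of copies of $\ZZ/2\ZZ$ indexed by $\QQ/\ZZ$. The labels give a circular order on the edges at each vertex. Let $G\le\Aut(S)$ consist of the automorphisms preserving these orders. It contains the free product, so it has general type and limit set $\partial S$, on which it acts faithfully. It preserves the circular order on $\partial S$ in which three ends are ordered like the corresponding edges at their median.

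Choose non-trivial positive order-preserving permutations $f_1,f_2$ of $\QQ/\ZZ$ with disjoint supports. Define $a_i\in G$ on reduced words as follows: apply $f_i$ to all labels if the first label lies in $\supp f_i$, and do nothing otherwise. On $\partial S$, the elements $a_1,a_2$ are positive and have disjoint supports. This proves the last assertion of Theorem \ref{lower}.
\end{ex}

\begin{ex}\label{expairs}
{\bf Pairs do not suffice in general.} Let $S$ be the $3$-regular tree and $X=\partial S$. Let $G\le\Aut(S)$ be generated by the vertex-transitive group $\ZZ/2\ZZ*\ZZ/2\ZZ*\ZZ/2\ZZ$ and one non-trivial automorphism fixing a half-tree pointwise. We show that $G$ has a faithful $2$-transitive action with no equivariant map to $X$. The construction adapts the inductive Schottky method of \cite{HO,GGS}.

A \emph{cone} is the set of ends of a half-tree. Call $H=\langle h_1,\dots,h_m\rangle\le G$ \emph{Schottky} if there are $2m$ pairwise disjoint cones $D_i^\pm$, whose union has nonempty complement $F$, such that $h_i(X\setminus D_i^-)=D_i^+$. By ping-pong, the translates $hF$, $h\in H$, are pairwise disjoint. Their union is dense: an end outside it lies in a strictly decreasing sequence of cones $hD_i^\pm$, each containing a translate of $F$.

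Let $\widehat H$ be the group of all $g\in G$ such that $gx\in Hx$ for every $x$ in some dense open set. Then $g\notin\widehat H$ if and only if some element of $HgH$ sends a point of $F$ to a different point of $F$.

Suppose that $g_0,a,b\notin\widehat H$. We claim that there is a Schottky group $H_1\ge H$ with $g_0\notin\widehat{H_1}$ and $b\in H_1aH_1$. After multiplying by elements of $H$, we may assume that each of $g_0,a,b$ sends some point of $F$ to a different point of $F$. Choose such a point $z$ for $g_0$. Then choose cones $U,V$ such that $U,aU,V,bV$ are pairwise disjoint subsets of $F\setminus\{z,g_0z\}$. Take $h\in G$ with $h(X\setminus U)\subseteq V$, and shrink $V$ so that equality holds. The group $H_1=\langle H,h,bha^{-1}\rangle$ has the required properties. Moreover, $h$ and $bha^{-1}$ have no common fixed end.

Fix $1\ne g_0\in M$ and start from the trivial Schottky group. Run through all pairs $(a,b)\in G^2$, enlarging the current group $H$ as above whenever $a,b\notin\widehat H$. Let $L$ be the increasing union of the resulting groups $\widehat H$. Then $g_0\notin L$, and $G\setminus L$ is a single double coset of $L$. So the action on $G/L$ is $2$-transitive, and it is faithful by Lemma \ref{micro}. Since $L$ fixes no end, there is no equivariant map $G/L\to X$.
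\end{ex}

\begin{thebibliography}{FMMS}

\bibitem[BEMP]{BEMP}
S. Bardyla, L. Elliott, J. D. Mitchell, Y. P\'eresse, A note on intrinsic topologies of groups, \emph{arXiv:2506.11500}.

\bibitem[BGP]{BGP}
T. Banakh, I. Guran, I. Protasov, Algebraically determined topologies on permutation groups, \emph{arXiv:1201.0087}.

\bibitem[CG]{CG}
X. Chang, P. Gartside, Minimum topological group topologies, \emph{arXiv:1510.07161}.

\bibitem[DNT]{DNT}
J. D. Dixon, P. M. Neumann, S. Thomas, Subgroups of small index in infinite symmetric groups, \emph{Bull. London Math. Soc.} \textbf{18} (1986), 580--586.

\bibitem[DSU]{DSU}
T. Das, D. Simmons, M. Urba\'nski, \emph{Geometry and dynamics in Gromov hyperbolic metric spaces}, Math. Surveys Monogr. \textbf{218}, Amer. Math. Soc., 2017.

\bibitem[Ell]{Ell}
L. Elliott, The Zariski topology on homeomorphism groups, \emph{arXiv:2601.15185}.

\bibitem[Flo]{Flo}
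F. I. Flores, Extremely proximal actions and primitivity of group rings, \emph{arXiv:2607.28316}.

\bibitem[FMMS]{FMMS}
P. Fima, F. Le Ma\^{\i}tre, S. Moon, Y. Stalder, A characterization of high transitivity for groups acting on trees, \emph{Discrete Anal.} (2022), Paper No. 8.

\bibitem[GGS]{GGS}
T. Gelander, Y. Glasner, G. Soifer, Maximal subgroups of countable groups, a survey, \emph{arXiv:1909.09361}.

\bibitem[Gro]{Gro}
M. Gromov, Hyperbolic groups, in \emph{Essays in Group Theory}, MSRI Publ. \textbf{8}, Springer, 1987, 75--263.

\bibitem[Ham]{Ham}
M. Hamann, Group actions on metric spaces: fixed points and free subgroups, \emph{Abh. Math. Semin. Univ. Hambg.} \textbf{87} (2017), 245--263.

\bibitem[HO]{HO}
M. Hull, D. Osin, Transitivity degrees of countable groups and acylindrical hyperbolicity, \emph{Israel J. Math.} \textbf{216} (2016), 307--353.

\bibitem[LM]{LM}
A. Le Boudec, N. Matte Bon, Triple transitivity and non-free actions in dimension one, \emph{J. Lond. Math. Soc.} \textbf{105} (2022), 884--908.

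\bibitem[MT]{MT}
J. Maher, G. Tiozzo, Random walks on weakly hyperbolic groups, \emph{J. Reine Angew. Math.} \textbf{742} (2018), 187--239.

\bibitem[Ryb]{Ryb}
E. Rybak, Boundary dynamics, triple transitivity, and mixed identities in weakly hyperbolic groups, \emph{arXiv:2605.14159}.

\bibitem[Smi]{Smi}
S. M. Smith, A product for permutation groups and topological groups, \emph{Duke Math. J.} \textbf{166} (2017), 2965--2999.

\bibitem[Zar]{Zar}
R. Zarzycki, Limits of Thompson's group $F$, in \emph{Combinatorial and Geometric Group Theory}, Trends Math., Birkh\"auser, 2010.

\end{thebibliography}
\end{document}
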